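# Holes and singularities of quadrature domains, counted with Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rashmita and Mukherjee proved a linear bound for the connectivity of a quadrature domain plus a weighted count of its singular points. We give a short proof, based on one continuation lemma and Liouville's theorem. The proof removes their assumption that no critical value of the Schwarz reflection lies on the boundary, and it improves their bounds in two cases.

## 1. The theorem

A *quadrature domain* is a domain $\Omega\subsetneq\widehat{\mathbb C}$, with $\Omega=\operatorname{int}\overline\Omega$ and $\infty\notin\partial\Omega$, that has a *Schwarz reflection*. This is a continuous map $\sigma:\overline\Omega\to\widehat{\mathbb C}$ that is antimeromorphic in $\Omega$ and fixes $\partial\Omega$ pointwise. The *nodes* of $\Omega$, with their multiplicities, are the poles of $\sigma$ [LM1, Lemma 3.1]. Let $n$ be the number of distinct nodes, and let $k=\operatorname{conn}(\Omega)$ be the number of components of $\widehat{\mathbb C}\setminus\Omega$.

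The theorem is stated in terms of two classical facts [AS, G1, S]. We write composition as juxtaposition.

**The Schottky double.** There are a compact Riemann surface $\Sigma$ of genus $k-1$, an antiholomorphic involution $\eta$ of $\Sigma$, and a meromorphic function $f$ on $\Sigma$ with the following properties. The fixed set $P$ of $\eta$ consists of $k$ disjoint analytic circles, which divide $\Sigma$ into two halves $W$ and $\eta W$. The function $f$ maps $W$ conformally onto $\Omega$, maps the $k$ circles onto the $k$ components of $\partial\Omega$, and satisfies
$$\sigma f=f\eta\quad\text{on }W. \tag{1}$$

**The boundary.** Each point of $\partial\Omega$ is of one of three kinds:

- a *regular point* has one preimage in $P$, which is not critical for $f$;
- a *cusp* has one preimage in $P$, which is a simple critical point of $f$;
- a *double point* has two preimages in $P$, neither of them critical.

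The set $C$ of cusps and the set $D$ of double points are finite.

Put $d=\deg f$. A cusp $p$ has *type* $(\nu,2)$ if a local diffeomorphism takes $\partial\Omega$ to the curve $y^2=x^\nu$. In this case put $\delta_p=\lfloor\nu/4\rfloor$. Two tangent arcs have *contact of order* $\nu$ if, at distance $r$ from the point of contact, the gap between them is comparable to $r^{\nu+1}$. For a double point $p$ with contact of order $\nu$, put $\delta_p=\lfloor\nu/2\rfloor$. Let $\Delta=\sum_{p\in C\cup D}\delta_p$.

**Theorem.** *Let $d\ge3$ and $M=\min\{d+n-2,\ 2d-4\}$. Then*
$$k+\#D+\Delta\le M, \tag{A}$$
$$\#C+2\,\#D+3\Delta\le 3M. \tag{B}$$
*Both inequalities hold with $M=\min\{d+n-3,\ 2d-4\}$ if $\infty$ is a node, or if $\Omega$ is bounded and every node has multiplicity at most $2$.*

### Previous results

Gustafsson [G2] gave a quadratic bound for the number of singular points. Lee and Makarov proved $k\le M$ by quasiconformal surgery and Hele-Shaw flow [LM1], and they showed that this bound is sharp [LM2]. They also observed that the flow gives a bound on double points [LM2, §2.1].

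The best previous results are Theorems A and B of Rashmita and Mukherjee [RM]. They prove (A) and (B), apart from the two improvements listed below, under the assumption that $\partial\Omega$ contains no critical value of $\sigma$. I know of no other proof.

Their argument treats four kinds of complementary component:

- smooth components, by moduli of annuli;
- components with two cusps, by hyperbolic contraction;
- components with one cusp, by hyperbolic contraction and a study of boundary accesses;
- components with double points, by adapting the previous two cases and inducting on trees.

Each case is then revisited to account for the nodes. The term $\Delta$ uses the dynamics of Puiseux series at cusps.

### What is new

The main contribution is the proof. One monodromy lemma (Lemma 2) handles all complementary components and all singular points. The nodes enter only through a four-line table. Besides the facts above and basic function theory, we use only the Leau–Fatou theorem for a holomorphic germ. No moduli, hyperbolic metrics, boundary accesses, Puiseux dynamics, surgery or perturbation are needed.

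The statement also gains a little over [RM].

1. Critical values on $\partial\Omega$ are allowed.
2. The better constant for bounded domains with nodes of multiplicity at most $2$, proved in [LM1] for $k$, holds in (A) and (B).
3. When $\infty$ is a node, the bound $\min\{3d+3n-8,\ 4d+2n-10\}$ of [RM, Theorem B] improves to $3d+3n-9$. (In this case $n\le d-1$.)

Counting critical orbits in such problems goes back to Khavinson and Świątek [KS] and to [LM1]. The target counts, three for each complementary component and $\delta_p$ for the petals at $p$, come from [RM]. Charging a double point to both adjacent regions appears for Suffridge curves in [LM2]. Continuing a linearizing map until it contradicts Liouville's theorem is a classical argument in Fatou's theory. The observation here is that it also works with reflections in two parallel lines in place of a translation.

## 2. Tiles and weights

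From now on, "critical value" means critical value of $f$. We iterate $\sigma$ only on $\Omega$, so an orbit *stops* at its first point outside $\Omega$. A set $B$ is *invariant* if $z\in B\iff\sigma(z)\in B$ for all $z\in\Omega$. A *tile* is a component of $\widehat{\mathbb C}\setminus\overline\Omega$.

**Lemma 1.** *There are $k+\#D$ tiles, and they are Jordan domains. A double point lies on the boundary of at most two tiles. Any other point lies on the boundary of at most one.*

*Proof.* The plane graph $\partial\Omega$ is obtained from $k$ circles by identifying $\#D$ pairs of points. So it has Euler characteristic $-\#D$, and it has $k$ components. By Euler's formula it has $1+k+\#D$ faces, one of which is $\Omega$.

A tile $T$ is simply connected because $\overline\Omega$ is connected. If its boundary walk passed twice through a point $p$, some Jordan curve in $T\cup\{p\}$ would have points of $\partial\Omega$ on both sides. This is impossible because $\Omega$ is connected.

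Finally, $\partial\Omega$ has four local sides at a double point, two of which lie in $\Omega$. At any other point it has two local sides, one of which lies in $\Omega$. ∎

Define the *weight* of a point $v\in\widehat{\mathbb C}$ as follows:

- $w(v)=0$ if $v$ is not a critical value, or if $v\in\Omega$ and $\sigma(v)=v$;
- $w(v)=2$ if $v$ lies in a tile and $f$ has local degree at least $3$ at some preimage of $v$;
- $w(v)=1$ otherwise.

Write $w(B)=\sum_{v\in B}w(v)$. We claim that in every case of the theorem
$$w(\widehat{\mathbb C})\le 2k+M. \tag{2}$$

Let $b(v)=d-\#f^{-1}(v)$ be the number of critical points over $v$, counted with multiplicity. Then $w\le b$, and $\sum_v b(v)=2k+2d-4$ by the Riemann–Hurwitz formula. Hence
$$w(\widehat{\mathbb C})-2k\ \le\ 2d-4-b(\infty)+w(\infty)\ \le\ 2d-4 .$$
By (1), the poles of $f$ in $\eta W$ correspond to the nodes, with the same multiplicities. There is one further pole if $\Omega$ is unbounded, and none otherwise. So (2) follows from this table.

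| Case | $b(\infty)$ | $w(\infty)$ is at most | $2d-4-b(\infty)+w(\infty)$ is at most |
|---|---|---|---|
| $\Omega$ bounded | $d-n$ | $2$ | $d+n-2$ |
| $\Omega$ bounded, multiplicities $\le2$ | $d-n$ | $1$ | $d+n-3$ |
| $\Omega$ unbounded | $d-n-1$ | $1$ | $d+n-2$ |
| $\infty$ is a node | $d-n-1$ | $0$ | $d+n-3$ |

It remains to bound the total weight from below.

## 3. The continuation lemma

By a *map* or *germ* we mean a nonconstant holomorphic or antiholomorphic one. A map on a closed set is understood to extend analytically near each point of that set.

Call two germs $\Phi,\Phi^*$ at $\zeta\in\mathbb C$, with values in $\widehat{\mathbb C}$, *twins* if
$$\Phi=f\Psi\quad\text{and}\quad\Phi^*=f\eta\Psi$$
for some germ $\Psi$ with values in $\Sigma$. This relation is symmetric. We need two examples.

**(T1)** If $\Phi(\zeta)\in\Omega$, then $\Phi$ and $\sigma\Phi$ are twins. Take $\Psi=(f|_W)^{-1}\Phi$ and use (1).

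**(T2)** Let $\rho$ be the reflection in a line $L$ through $\zeta$. If $\Phi$ sends $L$ to regular points of $\partial\Omega$, then $\Phi$ and $\Phi\rho$ are twins. Indeed, a local inverse of $f$ gives a lift $\Psi$ that sends $L$ into $P$. Then $\eta\Psi=\Psi\rho$ on $L$, and hence near $\zeta$.

Call $\Phi$ *liftable* at $\zeta$ if its local degree at $\zeta$ is divisible by the local degree of $f$ at every point of $f^{-1}(\Phi(\zeta))$. This is automatic unless $\Phi(\zeta)$ is a critical value. Call $\Phi$ *good* if each of $\Phi,\sigma\Phi,\sigma^2\Phi,\dots$ is liftable wherever it is defined.

**Lemma 2.** *Let $U$ be a closed strip or a closed half-plane, let $B$ be invariant, and let $\Phi:U\to B$ be liftable at every point.*

*(a) Every twin of a germ of $\Phi$ continues to a map $\Phi^*:U\to B$.*

*(b) If $\Phi$ is good and $B\cap\overline\Omega$ contains no critical value, then $\Phi^*$ is good.*

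*Proof.* At a point over $\Phi(\zeta)$, the function $f$ has the form $t\mapsto t^m$ in local coordinates. By liftability, $\Phi$ has $m$ distinct $m$-th roots near $\zeta$. Thus the germs $\Psi$ with $f\Psi=\Phi$ form an unbranched $d$-sheeted covering of $U$. Since $U$ is simply connected, each such germ continues to all of $U$.

Put $\Phi^*=f\eta\Psi$. By (1), each $\zeta\in U$ falls into one of three cases.

1. $\Psi(\zeta)\in W$. Then $\Phi(\zeta)\in\Omega$, and $\Phi^*=\sigma\Phi$ near $\zeta$.
2. $\Psi(\zeta)\in\eta W$. Then $\Phi^*(\zeta)\in\Omega$, and $\sigma\Phi^*=\Phi$ near $\zeta$.
3. $\Psi(\zeta)\in P$. Then $\Phi^*(\zeta)=\Phi(\zeta)\in\partial\Omega$.

In each case $\Phi^*(\zeta)\in B$, which proves (a).

For (b), in case 1 the germs $\sigma^j\Phi^*$ are among the germs $\sigma^j\Phi$, so they are liftable. In cases 2 and 3, the point $\Phi^*(\zeta)$ lies in $B\cap\overline\Omega$ and is not a critical value, so $\Phi^*$ is liftable at $\zeta$. Its further iterates are $\Phi,\sigma\Phi,\dots$ in case 2, and they are undefined in case 3. ∎

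We use Liouville's theorem in the following form: a map $\mathbb C\to\widehat{\mathbb C}$ has dense image.

## 4. Singular points

Let $H=\{\operatorname{Re}\zeta\ge0\}$.

**Leau–Fatou theorem** (see [Mi, §10]). *Let $g(u)=u+au^{q+1}+O(u^{q+2})$ be holomorphic near $0$, with $q\ge1$. Let $\theta$ be an attracting direction, meaning that $ae^{iq\theta}<0$. For every $\varepsilon>0$ there is an injective holomorphic map*
$$\psi:H\to\{0<|u|<\varepsilon,\ |\arg u-\theta|<\pi/q\}$$
*such that $g\psi(\zeta)=\psi(\zeta+1)$, and $\psi(\zeta+m)\to0$ as $m\to\infty$.*

**Proposition 3.** *For each $p\in C\cup D$, at least $\delta_p$ distinct critical values have orbits that never stop and converge to $p$. If $\delta_p>0$, the set of all points with such orbits has nonempty interior.*

*Proof.* **Step 1: a holomorphic germ.** Let $x_1,x_2\in P$ be the preimages of $p$, with $x_1=x_2$ for a cusp. Let $\tau$ be the nontrivial holomorphic involution near $\{x_1,x_2\}$ with $\tau(x_1)=x_2$ and $f\tau=f$. We claim that the nonsingular analytic arcs $P$ and $\tau P$ have contact of order $q$ at $x_1$, where
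$$q=\nu\ \text{ for a double point},\qquad q=\nu-2\ \text{ for a cusp}.$$

For a double point this is the definition, since $f$ is conformal at $x_1$. For a cusp, choose a coordinate $t$ with $f=p+t^2$, so that $\tau(t)=-t$. If $t,s\in P$ lie on opposite sides of $0$, then $|t^2-s^2|\asymp(|t|+|s|)\,|t+s|$. So the distance from $f(t)$ to the other branch of the cusp is comparable to $|t|\operatorname{dist}(t,\tau P)$. By the definition of the type, this distance is also comparable to $|t^2|^{\nu/2}$. Hence $\operatorname{dist}(t,\tau P)\asymp|t|^{\nu-1}$, as claimed.

Now choose a coordinate $u$ at $x_1$ in which $\eta(u)=\bar u$ and $W$ is the upper half-plane. The sets $W$ and $\tau W$ are disjoint, because $f$ is injective on $W$. Therefore $\tau P$ is a graph
$$\operatorname{Im}u=-c\,(\operatorname{Re}u)^{q+1}+\cdots,\qquad c>0,\quad q\text{ odd},$$
and $\tau W$ is the region below it.

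Consider the holomorphic germ $g=\tau\eta\tau\eta$ at $x_1$. For $u\in\tau P$ we have $g(\bar u)=u=\bar u+2i\operatorname{Im}u$. It follows that
$$g(u)=u-2ic\,u^{q+1}+O(u^{q+2}).$$
Its attracting directions in the upper half-plane are
$$\theta_j=\frac{(4j-1)\pi}{2q},\qquad 1\le j\le\frac{q-1}2 .$$

Let $\psi_j:H\to\Theta_j$ be the corresponding maps and sectors of the Leau–Fatou theorem. The sectors are disjoint and lie in $\frac{\pi}{2q}<\arg u<\pi-\frac{\pi}{2q}$. So for small $\varepsilon$, every $u\in\Theta_j$ satisfies $u\in W$ and $\eta u\in\tau W$. By (1),
$$\sigma f(u)=f(\tau\eta u)\in\Omega,\qquad \sigma^2f(u)=f(g(u))\qquad(u\in\Theta_j). \tag{3}$$

**Step 2: a critical value for each sector.** Fix $j$ and put $\Phi=f\psi_j$. Then $\sigma^2\Phi(\zeta)=\Phi(\zeta+1)$ on $H$. Let $B_j$ be the set of points whose orbit meets $\Phi(H)$. It is an invariant subset of $\Omega$ with nonempty interior.

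Suppose that $B_j$ contains no critical value. Then every map into $B_j$ is liftable. Assume that $\Phi$ has been continued to a map $H-m\to B_j$, where $m\ge0$. The map $\Phi(\zeta+1)$ is then defined on $H-m-1$, and its germ at $\zeta=1$ is $\sigma^2\Phi$. By (T1) and two applications of Lemma 2(a), first $\sigma\Phi$ and then $\Phi$ continue to maps $H-m-1\to B_j$.

By induction we obtain a map $\mathbb C\to B_j\subset\Omega$. This contradicts Liouville's theorem, so $B_j$ contains a critical value.

**Step 3: counting.** Lift the orbit of a point of $B_j$ to $W$ by $(f|_W)^{-1}$. By (3), the terms of one parity eventually lie in $\Theta_j$ and tend to $x_1$, while the other terms tend to $x_2$. In particular, the orbit converges to $p$.

Since the sectors are disjoint, a point belongs to at most two of the sets $B_j$, and to at most one if $x_1\ne x_2$. So the number of distinct critical values found is at least $(q-1)/2=\lfloor\nu/2\rfloor$ for a double point. For a cusp it is at least $\lceil(q-1)/4\rceil=\lceil(\nu-3)/4\rceil=\lfloor\nu/4\rfloor$. ∎

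## 5. Every tile accounts for weight three

Put $N=k+\#D+\Delta$. For a tile $T$, let $B_T$ be the set of points whose orbit stops in $\overline T\setminus D$. This includes $\overline T\setminus D$ itself. The sets $B_T$ are invariant, and they are pairwise disjoint by Lemma 1.

**Proposition 4.** *If $N\ge2$, then every tile $T$ satisfies*
$$\#(D\cap\partial T)+w(B_T)\ge3. \tag{4}$$

*Proof.* The set $B_T$ is not dense. Indeed, either there is a second tile, or $\Delta>0$ and Proposition 3 gives a nonempty open set of points whose orbits never stop. We assume that (4) fails and construct a map $\mathbb C\to B_T$, contradicting Liouville's theorem.

Let $E$ be the set of critical values and double points in $\overline T$. Each point of $E$ contributes at least $1$ to the left side of (4), so $\#E\le2$. Cusps are critical values, so all points of $\partial T\setminus E$ are regular. A Riemann map $h:\overline{\mathbb D}\to\overline T$ is therefore analytic across $\partial\mathbb D\setminus h^{-1}(E)$.

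**Case $\#E\le1$: one reflection.** Normalize $h$ so that $h^{-1}(E)$ is contained in $\{0\}$ or in $\{1\}$. On the closed upper half-plane put, respectively,
$$\Phi(\zeta)=h(e^{i\zeta})\qquad\text{or}\qquad\Phi(\zeta)=h\Big(\frac{\zeta-i}{\zeta+i}\Big).$$
This map takes values in $\overline T\setminus E\subset B_T$, so it is liftable. It sends $\mathbb R$ into $\partial T\setminus E$.

By (T2) and Lemma 2(a), the germ of $\Phi(\bar\zeta)$ at $0$ continues to the closed upper half-plane, with values in $B_T$. Equivalently, $\Phi$ continues to the closed lower half-plane. This gives a map $\mathbb C\to B_T$.

**Case $\#E=2$: two reflections.** Now each point of $E$ contributes exactly $1$ to the left side of (4), and nothing else contributes. Thus $B_T\cap\Omega$ contains no critical value, and $f$ has local degree at most $2$ at every point over $E\cap T$.

Let $B\subset B_T$ be the set of points whose orbit stops in $T\cup(\partial T\setminus E)$. It is invariant, and $B\cap\overline\Omega$ contains no critical value.

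Let $S=\{|\operatorname{Im}\zeta|\le\pi/4\}$. We can normalize $h$ so that $h^{-1}(E)$ is one of the following three sets, and we define $\varphi:S\to\overline{\mathbb D}$ accordingly.

- For $\{-1,1\}$, let $\varphi=\tanh$.
- For $\{0,1\}$, let $\varphi=\tanh^2$.
- For $\{-r,r\}$ with $0<r<1$, let $J(t)=\frac r2(t+1/t)$. This map has degree two and critical values $\pm r$, so $J^{-1}(\overline{\mathbb D})$ is a closed annulus with analytic boundary. Let $\varphi$ be the holomorphic universal covering of this annulus by $S$, followed by $J$.

In each case, $\Phi=h\varphi$ sends the interior of $S$ into $T$ and sends $\partial S$ into $\partial T\setminus E$. It has local degree $2$ at every preimage of $E\cap T$. So $\Phi:S\to B$ is liftable. It is also good, because its values lie outside $\Omega$ and no further iterates are defined.

Suppose that $\Phi$ has been continued to a good map $U\to B$ on a closed strip $U\supset S$. Let $\rho$ be the reflection in either boundary line of $S$. By (T2) and Lemma 2, the germ of $\Phi\rho$ at a point of that line continues to a good map $\Phi^*:U\to B$. Then $\Phi^*\rho$ is a good map on $\rho U$, and it agrees with $\Phi$ on the connected set $U\cap\rho U$ by the identity theorem. So $\Phi$ continues to a good map on the strip $U\cup\rho U$.

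Using the two boundary lines of $S$ alternately, we obtain strips that exhaust the plane. This gives a map $\mathbb C\to B\subset B_T$. ∎

*Remark.* The three maps $\varphi$ correspond to the Euclidean orbifolds $(\infty,\infty)$, $(2,2,\infty)$ and $(2,2,2,2)$, obtained by doubling $T$ with its two marked points. This explains the number three in (4): the doubled tile has to be hyperbolic.

## 6. Proof of the theorem

Since $d\ge3$ and $n\ge1$, we have $M\ge1$. So (A) holds if $N=1$.

Let $N\ge2$. Proposition 3 gives $\Delta$ distinct critical values in $\Omega$ whose orbits never stop and converge to points of $\partial\Omega$. They have weight $1$ and lie in none of the sets $B_T$. Sum (4) over all tiles, and use Lemma 1 and (2):
$$3(k+\#D)\ \le\ 2\,\#D+\sum_T w(B_T)\ \le\ 2\,\#D+(2k+M)-\Delta .$$
This says that $N\le M$, which is (A).

For any $N$, the cusps and the $\Delta$ critical values from Proposition 3 are distinct points of weight $1$. So $\#C+\Delta\le2k+M$ by (2). Adding $2\,\#D+2\Delta$ to both sides gives
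$$\#C+2\,\#D+3\Delta\le 2N+M\le3M,$$
which is (B). ∎
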